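\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\title{Mass formulas for local Galois representations\\ via rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wood showed that every permutation group built from symmetric groups by wreath
products and cross products has a mass formula valid for all local fields. We
give a short proof, which keeps her counting function and her refinement by
type. The group is the automorphism group of a rooted tree, so a Galois
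representation determines a branching tower of fields. The number of
representations giving a tower depends on its fields only through their
degrees, and the towers are counted by Serre's mass formula.
\end{abstract}

\section{Introduction}

Serre \cite{Serre} found a weighted count of the totally ramified extensions of
a local field. Applied over the unramified extensions of a local field $F$, it
gives, for all $e,f\geq 1$,
\begin{equation}\label{E:Serre}
\sum_{\substack{F\subset L\subset F^{\sep}\\ e(L|F)=e,\ f(L|F)=f}}
\frac{1}{\Delta(L|F)}=\frac{e}{q_F^{f(e-1)}};
\end{equation}
the sum is over subfields rather than isomorphism classes, $q_F$ is the order
of the residue field, and $\Delta(L|F)=|\OO_F/\Disc(L|F)|$. Bhargava
\cite{Bhargava} deduced a formula for \'etale algebras of degree $n$. Kedlaya
\cite{Kedlaya} recast that formula as a count of Galois representations to
$S_n$, and proved an analogue for $S_2\wr S_n$.

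These results fit into the following framework, due to Wood \cite{Wood}. For a
local field $K$ and a finite group $\Gamma$, write $S_{K,\Gamma}$ for the set
of continuous homomorphisms from $G_K=\Gal(K^{\sep}/K)$ to $\Gamma$. A
\emph{counting function} assigns an integer $c(\rho)\geq 0$ to each
$\rho\in S_{K,\Gamma}$, for each $K$, and is invariant under conjugation by
$\Gamma$. The group $\Gamma$ \emph{has a mass formula for all local fields} if,
for some counting function $c$ and some $P\in\Z[x]$,
\[
M(K,\Gamma,c):=\sum_{\rho\in S_{K,\Gamma}}q_K^{-c(\rho)}=P(q_K^{-1})
\qquad\text{for every local field }K.
\]

Our purpose is to give a simpler proof of \cite[Theorem 1.1]{Wood}.

\begin{theorem}[Wood]\label{T:main}
If a permutation group $\Gamma$ is obtained from symmetric groups by repeatedly
taking wreath products and cross products, then $\Gamma$ has a mass formula for
all local fields.
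\end{theorem}

Wood's proof, the only earlier one we know, follows the construction of
$\Gamma$. It starts from Bhargava's formulas for $S_n$ refined by type, which
rest on Equation~\eqref{E:Serre}. To carry them through a wreath product, it
parametrizes the homomorphisms to $A\wr B$ by an explicit cocycle formula and
sorts them by a finer invariant, the wreath type. Cross products are treated
separately.

We go from Equation~\eqref{E:Serre} to $\Gamma$ in one step. We regard $\Gamma$
as the automorphism group of a rooted tree, and retain from a representation
only the fields attached to a fundamental domain. The number of
representations giving these fields never has to be computed: it counts
isomorphisms between two finite trees, and so is an integer that does not see
the arithmetic. Symmetric groups, wreath products and cross products are thus
all covered by one count. We need neither the cocycle formula nor Bhargava's
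formulas, which come out as a special case. (Wood's inductive step
\cite[Theorem 2.1]{Wood} applies to any two groups that have mass formulas by
type. We neither use nor reprove that statement.)

Several ingredients are borrowed. The description of these groups by trees goes
back to Jordan \cite{Jordan}, and recovering an action on a tree from the
stabilizers of a fundamental domain is a standard device of Bass--Serre theory
\cite[Chapter I]{Trees}. The counting function and the use of canonical orbit
representatives are Wood's, and our Lemma~\ref{L:fiber} takes the place of
\cite[Lemma 2.2]{Wood}. Kedlaya sums over two-step towers in
\cite[Section 8]{Kedlaya}. Johnson \cite{Johnson} studies products of relative
discriminants as counting functions in general, and Yasuda \cite{Yasuda} gives
a geometric proof of the formulas of Serre and Bhargava.

Section~\ref{S:proof} deduces Theorem~\ref{T:main} from
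Equation~\eqref{E:Serre}. So that no mass formula is taken on trust,
Section~\ref{S:Serre} recalls Serre's proof of that equation.
Section~\ref{S:explicit}, which is not needed for the theorem, evaluates the
polynomial and works out the case of $D_4$.

\begin{notation}
Local fields are non-archimedean with finite residue field, and may have any
characteristic. A \emph{tree} is a finite rooted tree with colored edges, and
isomorphisms of trees preserve the root and the colors. We write $o$ for the
root, $T^*$ for the set of the other vertices of a tree $T$, and $v'$ for the
parent of $v\in T^*$. Subtrees always contain the root.
\end{notation}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Fix a tree $T$, and let $\Gamma=\Aut(T)$, a permutation group on the leaves of
$T$. Given $\rho\in S_{K,\Gamma}$, let $K_v\subset K^{\sep}$ be the fixed field
of the stabilizer of the vertex $v$. Then $K_o=K$ and $K_{v'}\subset K_v$.
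Define $c(\rho)\in\Z_{\geq0}$ by
\begin{equation}\label{E:count}
q_K^{c(\rho)}=\prod_v\Delta(K_v|K_{v'}),
\end{equation}
where $v$ runs over representatives of the orbits of $G_K$ on $T^*$. Vertices
in one orbit give isomorphic extensions, and conjugating $\rho$ only permutes
the factors. So $c$ is a counting function. As in \cite{Wood}, the \emph{type}
of $\rho$ is the multiset of pairs $(e(K_v|K),f(K_v|K))$, with one $v$ taken
from each orbit of leaves. We prove the following finer statement.

\begin{theorem}\label{T:tree}
For each type $\sigma$ there is a polynomial $P_\sigma\in\Z[x]$ such that, for
every local field $K$, the sum of $q_K^{-c(\rho)}$ over the
$\rho\in S_{K,\Gamma}$ of type $\sigma$ is $P_\sigma(q_K^{-1})$.
\end{theorem}

Order the vertices of $T$ breadth first, so that $u'<v'$ implies $u<v$. For an
action $\rho$ of a group on $T$, let $D(\rho)$ be the set of vertices that are
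least in their orbits. This is a subtree, because $\rho(g)v'<v'$ implies
$\rho(g)v<v$.

\begin{lemma}\label{L:fiber}
Let $D$ be a subtree of $T$ and $G$ any group. Let $(H_v)_{v\in D}$ be
subgroups of finite index with $H_o=G$ and $H_v\subset H_{v'}$. The number of
homomorphisms $\rho\colon G\to\Gamma$ such that $D(\rho)=D$ and each $v\in D$
has stabilizer $H_v$ depends only on $D$ and the indices $n_v=[H_{v'}:H_v]$.
\end{lemma}

\begin{proof}
Make $X=\bigsqcup_{v\in D}G/H_v$ into a tree by joining $gH_v$ to the parent
$gH_{v'}$ with an edge of the same color as $vv'$. Then $G$ acts on the tree
$X$. For $\rho$ as in the statement, $gH_v\mapsto\rho(g)v$ is an isomorphism of
trees $\theta\colon X\to T$ satisfying
\begin{equation}\label{E:theta}
\theta(H_v)=v=\min\theta(G/H_v)\qquad\text{for all }v\in D.
\end{equation}
Conversely, any isomorphism satisfying \eqref{E:theta} transports the action on
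$X$ to such a $\rho$. These constructions are mutually inverse, so we are
counting the isomorphisms that satisfy \eqref{E:theta}.

Each vertex in $G/H_{v'}$ has $n_v$ children in $G/H_v$. Number them
$1,\dots,n_v$, giving the coset $H_v$ the number $1$. Reading off the numbers
on the way from the root identifies $G/H_v$ with $\prod_u\{1,\dots,n_u\}$,
where $u\neq o$ runs along the path from $o$ to $v$. Taking the parent becomes
deleting the last coordinate, and $H_v$ becomes $(1,\dots,1)$. This describes
both $X$ and condition \eqref{E:theta} in terms of $D$ and the $n_v$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tree}]
By a \emph{tower} we mean a subtree $D$ of $T$ together with finite extensions
$(K_v)_{v\in D}$ of $K$ in $K^{\sep}$ such that $K_o=K$ and
$K_{v'}\subset K_v$. Its \emph{shape} $s$ consists of $D$ and the numbers
$e_v=e(K_v|K_{v'})$ and $f_v=f(K_v|K_{v'})$ for $v\in D^*$. Multiplying along
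the path from $o$ to $v$, we see that $s$ determines $e(K_v|K)$ and
$m_v:=f(K_v|K)$.

Each $\rho\in S_{K,\Gamma}$ gives a tower on $D(\rho)$, and hence has a shape.
By Lemma~\ref{L:fiber}, the number of $\rho$ giving a specified tower of shape
$s$ is an integer $N(s)$ that depends neither on the tower nor on $K$.
(Continuity is automatic, as the stabilizers are open.) Therefore
\begin{equation}\label{E:shape}
\sum_{\rho\text{ of shape }s}q_K^{-c(\rho)}
=N(s)\sum_{\substack{\text{towers}\\ \text{of shape }s}}\
\prod_{v\in D^*}\frac{1}{\Delta(K_v|K_{v'})}
=N(s)\prod_{v\in D^*}e_v\,q_K^{-m_v(e_v-1)}.
\end{equation}
For the second equality, take $v\in D^*$ with no child in $D$, and sum over
$K_v$ with the other fields fixed. Equation~\eqref{E:Serre} for $F=K_{v'}$
gives the factor $e_vq_K^{-m_v(e_v-1)}$, whatever those fields are. Delete $v$
and repeat. The terms are nonnegative, so this is valid even when the sums are
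infinite.

The right side of \eqref{E:shape} is a monomial of $\Z[x]$, independent of $K$,
evaluated at $q_K^{-1}$. The shape of $\rho$ determines its type, and only
finitely many shapes occur, since $e_vf_v\leq|T^*|$. Adding over the shapes of
type $\sigma$ gives $P_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
There are finitely many types, so it suffices to realize each group in question
as $\Aut(T)$ acting on leaves. For $S_n$, join a root to $n$ leaves by edges of
one color. Suppose that $A$ and $B$ are realized by $T_A$ and $T_B$, which we
may take to have no color in common. Identifying their roots gives a tree for
$A\times B$. Attaching a copy of $T_A$ by its root to each leaf of $T_B$ gives
a tree for $A\wr B$: an automorphism must preserve $T_B$ because of the colors,
and it may map the copy at each leaf to the copy at the image leaf by any
element of $A$.
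\end{proof}

\begin{remark}
For these trees, $c$ is exactly Wood's counting function. For $S_n$,
Equation~\eqref{E:count} gives the discriminant exponent of the associated
\'etale algebra, and for $A\times B$ it gives $c_A+c_B$. For $A\wr B$, let
$\bar\rho$ be the action on $T_B$, let $i$ run over representatives of its
orbits on the leaves of $T_B$, and let $\rho_i$ be the action of $G_{K_i}$ on
the copy of $T_A$ at $i$. The orbits of $G_K$ outside $T_B$ correspond to the
orbits of the various $\rho_i$ on $T_A^*$. Since $q_{K_i}=q_K^{f(K_i|K)}$, we
get
\[
c(\rho)=c_B(\bar\rho)+\sum_i f(K_i|K)\,c_A(\rho_i).
\]
These three rules are the definition in \cite[Section 2]{Wood}.
\end{remark}

\section{Extensions with given ramification}\label{S:Serre}

We recall why Equation~\eqref{E:Serre} holds. The argument for $f=1$ is Serre's
\cite{Serre}, and the passage to general $f$ is standard; compare
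\cite[Section 4]{Kedlaya} and \cite[Section 3.3]{Caruso}.

Let $E\subset F^{\sep}$ be the unramified extension of $F$ of degree $f$. The
fields $L$ in \eqref{E:Serre} are the totally ramified extensions of $E$ of
degree $e$, and $\Delta(L|F)=\Delta(L|E)$. So we may assume $f=1$. Put $q=q_F$,
and give volume $1$ to each $\OO_L$ and to the space $\OO_F^e$ of monic
polynomials of degree $e$ over $\OO_F$. The uniformizers of $L$ then have
volume $\mu=q^{-1}(1-q^{-1})$, and the set $\mathcal E$ of Eisenstein
polynomials has volume $q^{1-e}\mu$.

Send a uniformizer $\pi$ of $L$ to its characteristic polynomial
$Q\in\mathcal E$. In coordinates for an $\OO_F$-basis of $\OO_L$, this is a
polynomial map. Differentiating $Q(\pi)=0$ gives
\[
(dQ)(\pi)=-Q'(\pi)\,d\pi .
\]
As $\OO_L=\OO_F[\pi]$, evaluation at $\pi$ identifies the polynomials of degree
less than $e$ over $\OO_F$ with $\OO_L$. So the Jacobian determinant is a unit
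times $N_{L|F}(Q'(\pi))$, which generates $\Disc(L|F)$. The change of variables
formula \cite[Section 7.4]{Igusa} says that an analytic map with nonzero
Jacobian determinant locally scales volume by the absolute value of that
determinant. Hence
\[
\frac{\mu}{\Delta(L|F)}=\int_{\mathcal E}\#\{\text{roots of $Q$ in $L$}\}\,dQ .
\]
Now sum over the fields $L$, of which there are countably many by Krasner's
lemma. A separable $Q\in\mathcal E$ has $e$ roots in $F^{\sep}$, and each lies
in exactly one $L$, the field it generates. An inseparable $Q\in\mathcal E$ has
linear coefficient zero, so these form a null set. Thus
$\mu\sum_L\Delta(L|F)^{-1}=e\,q^{1-e}\mu$, which is Equation~\eqref{E:Serre}.

\section{Explicit masses}\label{S:explicit}

Because Lemma~\ref{L:fiber} holds for every group, we can evaluate the total
mass without knowing the integers $N(s)$. For $g\in\Gamma=\Aut(T)$, put
$w(g)=\sum_C(|C|/|C'|-1)$, where $C$ runs over the cycles of $g$ on $T^*$ and
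$C'$ is the cycle formed by the parents of the vertices in $C$. The next
formula can also be obtained by combining Wood's theorem with Kedlaya's tame
computation \cite[Corollary 5.4]{Kedlaya}.

\begin{corollary}\label{C:explicit}
For every local field $K$ we have $M(K,\Gamma,c)=|\Gamma|\sum_g q_K^{-w(g)}$,
where $g$ runs over representatives of the conjugacy classes of $\Gamma$.
\end{corollary}

\begin{proof}
Take $G=\Z^2$, and let $I=\Z\times 0$ play the part of inertia. For subgroups
$H\subset H'$ of finite index, put $e=[H'\cap I:H\cap I]$ and $f=[H'+I:H+I]$,
so that $[H':H]=ef$. This assigns a shape to every $\rho\colon\Z^2\to\Gamma$.
If $a,b$ is a basis of $H'$ with $H'\cap I=\Z a$, the subgroups $H$ with given
$e$ and $f$ are the $e$ groups $\langle ea,\,ja+fb\rangle$ with $0\leq j<e$. By
Lemma~\ref{L:fiber}, exactly $N(s)\prod_v e_v$ homomorphisms have shape $s$.

For such a $\rho$, let $g=\rho(1,0)$. The orbit of $v\in D^*$ splits into
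$[\Z^2:H_v+I]=m_v$ cycles $C$ of $g$, each with $|C|/|C'|=e_v$. Hence
$w(g)=\sum_v m_v(e_v-1)$. Summing \eqref{E:shape} over $s$ now shows that
$M(K,\Gamma,c)$ is the sum of $q_K^{-w(g)}$ over all commuting pairs $(g,h)$ in
$\Gamma$. There are $|\Gamma|$ such pairs with $g$ in any given conjugacy
class.
\end{proof}

For $S_n$, the number $w(g)$ is $n$ minus the number of cycles of $g$, and we
recover Bhargava's formula. For $D_4=S_2\wr S_2$, with the leaves paired as
$\{1,2\}$ and $\{3,4\}$, the class representatives
\[
1,\qquad (1\,2),\qquad (1\,3)(2\,4),\qquad (1\,2)(3\,4),\qquad (1\,3\,2\,4)
\]
have $w=0,1,1,2,2$ respectively. The mass is $8+16q_K^{-1}+16q_K^{-2}$, in
agreement with \cite[Section 5]{Wood}.

\end{document}
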